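# A short proof of the Lyapunov exponent criterion for singular diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Gähler and Mañibo proved that a primitive inflation tiling with expansion $Q$ has no absolutely continuous diffraction if the Lyapunov exponent of its Fourier matrix cocycle stays below $\frac12\log|\det Q|$. We derive this from the definition of diffraction, using the Cauchy–Schwarz inequality and Plancherel's theorem on finite patches. The proof works in every dimension, without finite local complexity and without the original determinant hypothesis. It also gives their necessary condition for absolutely continuous diffraction.

## 1. The theorem

**Inflation rules.** Fix $m$ prototiles in $\mathbb R^d$, each compact with non-empty interior and marked with a control point. We record a collection of their translates as a *pattern* $P=(P_1,\dots,P_m)$, where $P_i$ is the set of control points of the tiles of type $i$. Set operations and linear maps act on each $P_i$ separately, and $\#P=\sum_i\#P_i$. Control points of different types may coincide.

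An inflation rule $\varrho$ is given by a real matrix $Q$, whose eigenvalues all have modulus greater than $1$, and finite sets $T_{ij}\subset\mathbb R^d$. It replaces a tile of type $j$ at $x$ by the tiles of type $i$ at $Qx+t$, for all $i$ and all $t\in T_{ij}$. It is *primitive* if the matrix $(\#T_{ij})$ is primitive.

The *hull* $\mathbb Y$ is the closure of the translates of a tiling fixed by a power of $\varrho$. The topology is the local rubber topology, which here means vague convergence of the Dirac combs $\delta_{\Lambda_i}=\sum_{x\in\Lambda_i}\delta_x$. As part of the definition of an inflation rule, iterating $\varrho$ on a single tile or on a tiling in $\mathbb Y$ produces no overlaps. We do not require a stone inflation.

**The cocycle.** Put $q=|\det Q|$. In dimension one this is the inflation multiplier $\lambda$. With $e(s)=e^{2\pi \mathrm i s}$ and the Frobenius norm $\|\cdot\|$, define

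$$
B(k)_{ij}=\sum_{t\in T_{ij}}e(k\cdot t),\qquad
B_n(k)=B(k)\,B(Q^Tk)\cdots B\big((Q^T)^{n-1}k\big),
$$

$$
\chi(k)=\limsup_{n\to\infty}\frac1n\log\|B_n(k)\|.
$$

**Diffraction.** Fix $\Lambda\in\mathbb Y$ and weights $u\in\mathbb C^m$, and let $\omega=\sum_i u_i\delta_{\Lambda_i}$. Let $(R_N)$ be a van Hove sequence of compact sets: for each $D$, the points within distance $D$ of $\partial R_N$ have volume $o(\operatorname{vol}R_N)$. Write $\omega_N=\omega|_{R_N}$, and let $\widetilde{\omega_N}$ be its reflected conjugate. The autocorrelation $\gamma$ is the vague limit of

$$
\gamma_N=\frac{\omega_N*\widetilde{\omega_N}}{\operatorname{vol}R_N}.
$$

Its Fourier transform $\widehat\gamma$ is the *diffraction measure*. Our proof applies to every subsequential limit, so we do not need to know that the full sequence converges.

The following is the main result of [3]. Unqualified, "a.e." refers to Lebesgue measure.

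**Theorem A** (Baake–Gähler–Mañibo). *Let $\varrho$ be primitive, with $\det B(k)\ne0$ for some $k$.*

1. *If there is an $\varepsilon>0$ with $\chi(k)\le\frac12\log q-\varepsilon$ for a.e. $k$, then $\widehat\gamma$ has no absolutely continuous part.*
2. *One always has $\chi(k)\le\frac12\log q$ for a.e. $k$. If $\widehat\gamma_{\rm ac}\neq0$, equality holds on a set of positive measure.*

Part 1 is [3, Theorems 3.28 and 5.7]. Part 2 is [3, Theorem 3.34 and Corollaries 3.35 and 5.8].

## 2. Earlier proofs and what is new

Two approaches were known.

The first originates in work of Baake, Frank, Grimm and Robinson [1] and was developed in general in [3]. It is also the approach presented in [4] and in the 2026 survey [2]. One derives renormalisation equations for the pair correlation measures, takes Fourier transforms, and separates the equations by spectral type. The matrix of Radon–Nikodym densities is split into rank-one terms, which are iterated under the inverse cocycle. A growth lemma from [1] then contradicts translation boundedness. Part 2 also uses a theorem on averages of almost periodic functions along exponential sequences.

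The second is due to Bufetov and Solomyak [6], for one-dimensional substitution and $S$-adic flows. They prove a formula for the lower local dimension of spectral measures in terms of upper Lyapunov exponents. They deduce that the upper exponent is at most the critical value Lebesgue-almost everywhere, and at least that value almost everywhere for the spectral measures. This needs neither invertibility nor a uniform $\varepsilon$. Solomyak and Treviño [10] partially extended the method to aperiodic tilings of finite local complexity whose expansion is a similarity.

We replace these arguments by two inequalities.

**Theorem B.** *Let $\varrho$ be primitive. There are a continuous function $\varphi>0$ on $\mathbb R^d$ and a constant $C$ such that, for all $n\ge1$ and with $1/0=\infty$,*

$$
\int \frac{q^n}{\|B_n(k)\|^2}\,\varphi(k)\,d\widehat\gamma(k)\le C,
\tag{I}
$$

$$
\int \frac{\|B_n(k)\|^2}{q^n}\,\varphi(k)\,dk\le C.
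\tag{II}
$$

**Proof of Theorem A from Theorem B.** Multiply each inequality by $n^{-2}$ and sum over $n$. Each resulting series has a finite integral. Its terms therefore tend to $0$ almost everywhere for the measure concerned. Since $\varphi>0$, we get

$$
\|B_n(k)\|\ge q^{n/2}/n\quad\text{for all large }n,\quad\text{for }\widehat\gamma\text{-a.e. }k,
\tag{1}
$$

$$
\|B_n(k)\|\le n\,q^{n/2}\quad\text{for all large }n,\quad\text{for Lebesgue-a.e. }k.
\tag{2}
$$

By (1), the set $\{\chi<\frac12\log q\}$ is $\widehat\gamma$-null. If its complement is Lebesgue-null, then $\widehat\gamma$ is singular. This proves part 1.

By (2), $\chi\le\frac12\log q$ a.e. Both (1) and (2) hold $\widehat\gamma_{\rm ac}$-a.e., so $\widehat\gamma_{\rm ac}$ is concentrated on $\{\chi=\frac12\log q\}$. This proves part 2. ∎

The new contribution is inequality (I), with its direct proof on finite patches. It alone gives part 1. The proof uses no pair correlation equations, recognisability, unique ergodicity, Radon–Nikodym densities, inverse matrices or local dimensions.

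The conclusion is also stronger than Theorem A. The determinant hypothesis and the uniform $\varepsilon$ are removed in the full generality of [3]. Moreover, (1) bounds the *lower* exponent almost everywhere for the whole diffraction measure, so part 1 remains true with $\liminf$ in the definition of $\chi$.

The ideas have classical antecedents. A scalar Riesz product equals its $n$-th partial product times a probability measure. This identity is used in proving Bourgain's singularity criterion [5, 7], and (I) is a matrix substitute for it. Making separated exponentials orthogonal by means of a weight is a standard device in the tradition of Ingham [9]. Inequality (II) is a local form of the Parseval count in [3, Theorem 3.34].

## 3. Proof of Theorem B

### 3.1. Unpacking the definitions

Choose a cube $I=[0,a)^d$ so small that every prototile contains a translate of $I$ in its interior. Call a pattern $P$ *separated* if, for each $i$, the cubes $x+I$ with $x\in P_i$ are disjoint. Every collection of non-overlapping tiles is separated. For a finite pattern, define the column vector

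$$
S_P(k)=\Big(\sum_{x\in P_i}e(k\cdot x)\Big)_{1\le i\le m}.
$$

**Supertiles.** The image under $\varrho^n$ of a tile of type $j$ at $x$ is the *$n$-supertile* of type $j$ with control point $Q^nx$. Let $T^{(n)}_{ij}$ be the set of positions of its tiles of type $i$, relative to that control point. These positions are the sums

$$
t_0+Qt_1+\dots+Q^{n-1}t_{n-1},\qquad t_l\in T_{i_li_{l+1}},\quad i_0=i,\quad i_n=j.
\tag{3}
$$

Each occurs once, since there are no overlaps. Multiplying out the product that defines $B_n$ gives

$$
B_n(k)_{ij}=\sum_{t\in T^{(n)}_{ij}}e(k\cdot t).
\tag{4}
$$

Every $\Lambda\in\mathbb Y$ can be partitioned into $n$-supertiles. Precisely, there is a separated pattern $\Gamma$, depending on $n$, with

$$
\delta_{\Lambda_i}=\sum_j\delta_{T^{(n)}_{ij}}*\delta_{Q^n\Gamma_j}\qquad(1\le i\le m).
\tag{5}
$$

For the fixed point $\Lambda=\varrho^p\Lambda$, take $\Gamma=\varrho^{(p-1)n}\Lambda$. For its translate by $y$, take $\Gamma+Q^{-n}y$. For a limit of translates, pass to a convergent subsequence of these patterns: separated patterns form a compact space, and (5) is preserved under vague limits. We do not need $\Gamma$ to be unique.

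**Diffraction from finite patches.** We use the standard fact (compare [8]) that the measures $\widehat{\gamma_N}=|\widehat{\omega_N}(k)|^2\,dk/\operatorname{vol}R_N$ converge vaguely to $\widehat\gamma$. Here is the reason. Since $\Lambda$ is separated, the total variation of $\gamma_N$ on a unit cube is bounded independently of $N$ and of the cube. Hence $\gamma_N\to\gamma$ as tempered distributions, and the same holds for the Fourier transforms. For positive measures, this implies vague convergence.

Cauchy–Schwarz gives $|\widehat{\omega_N}|\le|u|\,|S_{\Lambda\cap R_N}|$. So every continuous $g\ge0$, being an increasing limit of compactly supported ones, satisfies

$$
\int g\,d\widehat\gamma\le|u|^2\liminf_{N\to\infty}\frac1{\operatorname{vol}R_N}\int g\,|S_{\Lambda\cap R_N}|^2\,dk.
\tag{6}
$$

### 3.2. The weight

Let $f(x)=c\,e^{x_1+\dots+x_d}\,\mathbf 1_I(x)$, with $c>0$ chosen so that $\|f\|_2=1$. Set

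$$
\varphi(k)=\Big|\int f(x)e(k\cdot x)\,dx\Big|^2
=c^2\prod_{l=1}^d\left|\frac{e^{(1+2\pi \mathrm i k_l)a}-1}{1+2\pi \mathrm i k_l}\right|^2 .
$$

This function is continuous, and it is strictly positive because $e^a>1$. If finitely many cubes $x+I$ are disjoint, the corresponding translates of $f$ are orthonormal. For any coefficients $b_x\in\mathbb C$, Plancherel's theorem then gives

$$
\int\Big|\sum_x b_x\,e(k\cdot x)\Big|^2\varphi(k)\,dk=\sum_x|b_x|^2.
\tag{7}
$$

### 3.3. Proof of (I)

Fix $n$ and a partition (5). For $R=R_N$, consider three finite patterns:

- $P=\Lambda\cap R$;
- $X=Q^n\Gamma\cap R$, the supertile control points that lie in $R$;
- $P'\subset\Lambda$, the union of the supertiles with control points in $X$.

By (4) and (5), we have $S_{P'}=B_nS_X$. Hence, by Cauchy–Schwarz,

$$
|S_P|^2\le2\|B_n\|^2\,|S_X|^2+2\,|S_P-S_{P'}|^2.
\tag{8}
$$

The pattern $P\triangle P'$ is separated because it lies in $\Lambda$. The pattern $X$ is separated too: supertiles are non-empty, so each $X_j$ has a translate inside some $\Lambda_i$.

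Let $\eta>0$. Divide (8) by $\|B_n\|^2+\eta$, integrate against $\varphi$, and apply (7) to each component. This gives

$$
\int\frac{|S_P|^2}{\|B_n\|^2+\eta}\,\varphi\,dk\;\le\;2\,\#X+\frac2\eta\,\#(P\triangle P').
\tag{9}
$$

We estimate the two counts as $N\to\infty$, with $n$ fixed.

If a tile belongs to $P\triangle P'$, then exactly one of its own control point and that of its supertile lies in $R$. It is therefore within a bounded distance of $\partial R$. Since $\Lambda$ is separated, the van Hove property gives

$$
\#(P\triangle P')=o(\operatorname{vol}R).
$$

Since $\Gamma$ is separated, the sets $x+Q^nI$ with $x\in X_j$ are disjoint for each $j$. They have volume $q^na^d$ and lie within a bounded distance of $R$. Thus

$$
\#X\le(1+o(1))\,\frac{m\operatorname{vol}R}{q^na^d}.
$$

Divide (9) by $\operatorname{vol}R$ and use (6) with $g=\varphi/(\|B_n\|^2+\eta)$. We obtain

$$
\int\frac{\varphi}{\|B_n\|^2+\eta}\,d\widehat\gamma\le\frac{2m|u|^2}{a^d}\,q^{-n}.
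$$

Letting $\eta\downarrow0$ proves (I), by monotone convergence. ∎

### 3.4. Proof of (II)

Supertiles are separated, so (4) and (7) give

$$
\int\|B_n\|^2\varphi\,dk=\sum_{i,j}\#T^{(n)}_{ij}.
$$

Since $\sum_{l\ge1}\|Q^{-l}\|<\infty$, formula (3) shows that there is a ball $K$, independent of $n$, with $Q^{-n}(t+I)\subset K$ for all $t\in T^{(n)}_{ij}$. For fixed $i$ and $j$, these sets are disjoint and have volume $q^{-n}a^d$. Hence $\#T^{(n)}_{ij}\le q^na^{-d}\operatorname{vol}K$, which proves (II). ∎

## 4. Complements

The proof of Theorem A is complete. The first two remarks below recover the variants stated in [3].

**Pair correlations.** By polarisation, each pair correlation measure $\Upsilon_{ij}$ of [3] is a linear combination of four autocorrelations $\gamma$, for suitable weights $u$. Under the hypothesis of part 1, every $\widehat{\Upsilon_{ij}}$ is therefore singular.

**A local hypothesis suffices.** It is enough to assume $\chi<\frac12\log q$ a.e. in a neighbourhood of $0$, or, when $d=1$, a.e. in an interval $[b/\lambda,b]$ with $b>0$. The images of either set under the maps $\pm(Q^T)^l$, $l\in\mathbb Z$, cover $\mathbb R^d\setminus\{0\}$. Since $B_n(-k)=\overline{B_n(k)}$, we have $\chi(-k)=\chi(k)$. It remains to check that $\chi(Q^Tk)=\chi(k)$ a.e. We use

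$$
B_{n+1}(k)=B(k)\,B_n(Q^Tk).
\tag{10}
$$

If $\det B\not\equiv0$, then $B(k)$ is invertible a.e. by analyticity, and the claim is immediate.

The claim also holds without this assumption. By analyticity of minors, $B_n(k)$ attains its maximal rank $r_n$ for a.e. $k$. The sequence $(r_n)$ is non-increasing, so $r_{s+1}=r_s$ for some $s$. By (10), $B(k)$ is then injective on the range of $B_s(Q^Tk)$ for a.e. $k$. That range contains the range of $B_n(Q^Tk)$ for every $n\ge s$. Hence $\|B_{n+1}(k)\|$ and $\|B_n(Q^Tk)\|$ are comparable for $n\ge s$, with constants independent of $n$, and the claim follows.

**Degenerate Fourier matrices.** The determinant hypothesis excludes natural examples. For the Rudin–Shapiro substitution $0\mapsto02$, $1\mapsto32$, $2\mapsto01$, $3\mapsto31$, the columns of $B(k)$ satisfy $c_0+c_3=c_1+c_2$, so $\det B\equiv0$. Theorem B covers this standard example of absolutely continuous diffraction directly.

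**No exponential gap is needed.** Suppose only that $q^{-n}\|B_n(k)\|^2\to0$ for a.e. $k$, along some fixed subsequence of $n$. Fatou's lemma applied to (I) shows that the set where this convergence holds is $\widehat\gamma$-null. So $\widehat\gamma$ is singular.
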